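\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Glass transition in a field for four-dimensional spin glasses with marginally decaying couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The evidence that a four-dimensional spin glass has a transition in a magnetic field is numerical. Proofs of a transition in a field are available for one-dimensional and hierarchical models, whose coupling variance must decay more slowly than $r^{-2}$. Here we prove a transition in every dimension $D$, including $D=3$ and $4$, for Gaussian couplings in a Gaussian field. The couplings have a large finite range, plus an arbitrarily weak tail of variance $r^{-2D}(\log r)^{\kappa}$ with $\kappa>6$. Up to the logarithm, this is the decay of the RKKY interaction. The order parameter is continuous, and as the range grows the glassy phase covers the whole region below the mean-field de Almeida--Thouless line. We also show that, even for nearest-neighbour couplings, the two standard propagators can only diverge together, in the ratio $2$. The existence of the transition for nearest-neighbour couplings remains open.
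\end{abstract}
\maketitle

A magnetic field removes the only symmetry that an Ising spin glass could break. Any transition that survives must be of the kind envisaged for structural glasses \cite{moore}. Mean-field theory predicts one, on the de Almeida--Thouless (dAT) line \cite{at}, whereas the droplet picture excludes it \cite{fh}.

Ba\~nos \emph{et al.} \cite{janus} reported this transition in simulations of the four-dimensional Edwards--Anderson model. Later numerical work has both supported \cite{aguilar} and disputed \cite{vedula} its existence below six dimensions.

Rigorous results are very recent. Franz \cite{franz}, and then Franz, Parisi and Ricci-Tersenghi \cite{fprt}, proved replica symmetry breaking in a Gaussian field for the hierarchical model and for the chain with coupling variance $r^{-\rho}$. The latter work covers $1<\rho<2$. Okuyama and Ohzeki \cite{oo} treated long-range models in any dimension, but at zero field. For nearest-neighbour couplings, Aronow, Lopatto, Marinari and Parisi \cite{almp} showed that replica symmetry is broken locally as $D\to\infty$, on scales that remain finite at fixed $D$.

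Here we prove that the transition in a field exists in every fixed dimension. We also reach the marginal decay exponent $2D$, which is the excluded endpoint $\rho=2$ when $D=1$. As in Refs.~\cite{franz,fprt}, we show that the overlap of a box follows the overlap of the whole sample. The main tool is a comparison of free energies that holds on any periodic lattice. Its input is the broken symmetry of the mean-field model, and this is what allows us to work at the marginal exponent.

\section{Results}

We consider Ising spins on a periodic $D$-dimensional lattice of side $L$, a power of two, and volume $V=L^D$:
\begin{equation}
\mathcal H=-\sum_{\{x,y\}}J_{xy}S_xS_y-\sum_x h_xS_x .
\end{equation}
The $J_{xy}$ and $h_x$ are independent centred Gaussians. The fields have variance $h^2>0$. The couplings have variance $\sum_{z\in\mathbb Z^D}K(x-y+Lz)$, where $K\ge0$ is even and summable on $\mathbb Z^D$. The value of $K(0)$ plays no role. We write $|r|$ for the maximum norm, $\langle\cdots\rangle$ for the thermal average and $\E$ for the disorder average.

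For two replicas $S,S'$, let $q_x=S_xS'_x$. Let $q_B$ be the average of $q_x$ over a box $B$ of side $\ell\le L$, also a power of two. The global overlap $q$ corresponds to $\ell=L$. We define
\begin{equation}
U_\ell=\E\langle q_B^2\rangle,\quad \bar q=\E\langle q\rangle,\quad \sigma_L^2=U_L-\bar q^{\,2}.
\end{equation}
Replica symmetry is broken if $\sigma^2_L$ has a positive limit. The propagators used in Ref.~\cite{janus} are
\begin{align}
G_1(r)&=\E\bigl(\langle S_0S_r\rangle-\langle S_0\rangle\langle S_r\rangle\bigr)^2,\\
G_2(r)&=\E\bigl(\langle S_0S_r\rangle^2-\langle S_0\rangle^2\langle S_r\rangle^2\bigr),
\end{align}
and the spin-glass susceptibility is $\chi=\hat G_1(0)$.

The relevant measure of the couplings at scale $\ell$ is
\begin{equation}
v_\ell=\ell^{2D}\min_{0<|r|<2\ell}K(r).
\end{equation}
It bounds from below the total variance that joins two neighbouring boxes. We set
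\begin{equation}\label{eq:E}
\mathcal E(\ell)=124\,T^{1/3}\sum_{j\ge0}v_{2^j\ell}^{-1/6}.
\end{equation}

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $D\ge1$ and suppose that $\mathcal E(1)<\infty$.}

\emph{(a) For all $T,h>0$ and $\ell\le L$,}
\begin{equation}\label{eq:lock}
0\le U_\ell-U_L\le\mathcal E(\ell).
\end{equation}

\emph{(b) The limit $\sigma^2(T,h)=\lim_L\sigma_L^2$ exists and is continuous for $T,h>0$. Moreover, $\chi/V\to\sigma^2/3$.}

\emph{(c) If $\theta=\sum_rK(r)/T^2<1$, then $\chi\le1/(1-\theta)$, so that $\sigma^2=0$.}

\medskip
Equation~\eqref{eq:lock} is a finite-size criterion. If a single box has an overlap variance larger than $\mathcal E(\ell)$, replica symmetry is broken in the infinite system.

We apply the criterion to
\begin{equation}\label{eq:K}
K(r)=\begin{cases}(2R+1)^{-D},&|r|\le R,\\[2pt]
\epsilon\,|r|^{-2D}(\log|r|)^\kappa,&|r|>R.\end{cases}
\end{equation}
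Let $\mu$ be the Parisi measure of the Sherrington--Kirkpatrick (SK) model at the same temperature and Gaussian field. Chen \cite{chen} proved that $\mu$ is not a point mass exactly when
\begin{equation}\label{eq:AT}
T^{-2}\,\E\cosh^{-4}\bigl(z\sqrt{h^2+q_*}/T\bigr)>1 .
\end{equation}
Here $z$ is a standard Gaussian and $q_*=\E\tanh^2(z\sqrt{h^2+q_*}/T)$. This is the region below the mean-field dAT line. For every $h$ it contains all low temperatures.

\medskip\noindent
\textbf{Theorem 2.} \emph{Fix $D\ge1$, $\kappa>6$ and $\epsilon>0$. For the couplings \eqref{eq:K}, Theorem 1 applies and}
\begin{equation}\label{eq:kac}
\lim_{R\to\infty}\sigma^2(T,h)=\int q^2\,d\mu-\Bigl(\int q\,d\mu\Bigr)^2,
\end{equation}
\emph{locally uniformly in $T,h>0$. Hence, given a compact subset of the region \eqref{eq:AT}, there is an $R_0$ such that for each fixed $R\ge R_0$ we have $\sigma^2>0$ throughout that subset.}

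\medskip
The limit $L\to\infty$ is taken first, so this is a transition of a model with fixed parameters. For such $R$ and $h$, the temperature
\begin{equation}
T_{\rm c}(h)=\sup\{T:\sigma^2(T,h)>0\}
\end{equation}
is positive and finite. The susceptibility is bounded at high temperature and proportional to $V$ in the glassy phase. By Theorem 1(b), the order parameter vanishes continuously at $T_{\rm c}(h)$. As $R\to\infty$, the lower limit of $T_{\rm c}(h)$ is at least the mean-field dAT temperature.

Let us explain how \eqref{eq:lock} arises. Write $t=K/T^2$ and $\Delta=h^2/T^2$, and let $f(t)=V^{-1}\E\log Z$. Gaussian integration by parts gives the derivative of $f$ along an even kernel $u$:
\begin{equation}\label{eq:der}
\begin{split}
\partial_uf&=\tfrac14\sum_ru(r)\bigl(1-\E\langle q_0q_r\rangle\bigr),\\
\partial_\Delta f&=\tfrac12(1-\bar q).
\end{split}
\end{equation}
The kernel $W_\ell(r)=|B\cap(B+r)|/\ell^{2D}$ has unit mass and satisfies $\sum_rW_\ell(r)\,\E\langle q_0q_r\rangle=U_\ell$.

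Call a kernel \emph{smooth at scale $\ell$} if it equals $\pi*W_\ell$ for some even probability distribution $\pi$. Examples are $W_\ell$, $W_{2\ell}$ and the constant $1/V$. In Appendix~\ref{app:comp} we prove that the free energy hardly distinguishes such kernels. If $A,A'$ are smooth at scale $\ell$, then for any translation-invariant variances $t_0$ and any $b>0$,
\begin{equation}\label{eq:comp}
\bigl|f(t_0+bA)-f(t_0+bA')\bigr|\le31\,b\,(b\ell^D)^{-1/6}.
\end{equation}

Take $b=v_\ell/(T^2\ell^D)$, with $2\ell\le L$. Then $t\ge bW_{2\ell}$ away from the origin, so
\begin{equation}
g(s)=f\bigl(t+sb(W_\ell-W_{2\ell})\bigr)
\end{equation}
is defined for $0\le s\le1$. It is concave (Appendix~\ref{app:corr}), and $g'(0)=-b(U_\ell-U_{2\ell})/4$. Therefore
\begin{equation}\label{eq:step}
U_\ell-U_{2\ell}\le\frac4b\,[g(0)-g(1)]\le124\,(v_\ell/T^2)^{-1/6}.
\end{equation}
The left side is nonnegative by Jensen's inequality. Summing over scales proves Theorem 1(a). The rest of Theorems 1 and 2 is proved in Appendices~\ref{app:corr}, \ref{app:limit} and \ref{app:para}.

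Our last result needs no tail. It covers the nearest-neighbour model in $D=4$ with Gaussian disorder.

\medskip\noindent
\textbf{Theorem 3.} \emph{For any $K$, any $L$, all $T,h>0$ and every momentum $\boldsymbol k$,}
\begin{equation}\label{eq:ward}
0\le2\hat G_1(\boldsymbol k)-\hat G_2(\boldsymbol k)\le\frac{T^2(1-\bar q)}{2h^2}.
\end{equation}

\medskip
The combination in \eqref{eq:ward} is the longitudinal propagator. Replica field theory assumes that it stays finite on the dAT line \cite{br}, an assumption tested numerically in Ref.~\cite{fernandez}. Equation~\eqref{eq:ward} proves it for Gaussian disorder. Wherever $\hat G_1$ diverges in a field, $\hat G_2/\hat G_1\to2$. The two propagators then share the exponent $\eta$ and the limiting ratios between momenta, as assumed in the fits of Ref.~\cite{janus}. The inequality is a short consequence of a known concavity property, credited in Appendix~\ref{app:corr}.

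\section{Discussion}

We have proved that a four-dimensional spin glass with couplings \eqref{eq:K} has a transition in a field, and that its order parameter is continuous. The proof works in every dimension, with a tail that decays faster than $r^{-\alpha}$ for every $\alpha<2D$.

In $D=4$ the variance decays as $r^{-8}$ up to the logarithm, and it has a finite second moment. According to Sak's criterion \cite{sak}, a tail $r^{-\alpha}$ is irrelevant at criticality when $\alpha>D+2-\eta$. With the estimate of Ref.~\cite{janus}, this threshold is about $6.3$. The criterion therefore suggests that our transition is in the short-range universality class. This is a heuristic expectation, and we do not prove it.

We fall short of proving the claim of Ref.~\cite{janus} for the model simulated there. Our disorder is Gaussian, whereas theirs is $\pm J$ in a uniform field, and our proof needs the tail. We compute no critical exponent and do not show that the transition line is unique. Nor do we show that $\chi$ diverges as $T_{\rm c}$ is approached from above.

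The exponent $2D$ is the limit of the method, because beyond it $v_\ell\to0$. At exactly the RKKY decay we obtain order up to a very large but finite size. Take a tail $a|r|^{-2D}$ with $1\ll a\ll R^D$. Each doubling beyond $R$ then costs $O(a^{-1/6})$ in \eqref{eq:step}. The argument of Appendix~\ref{app:limit} shows that $\sigma_L^2$ tends to the right side of \eqref{eq:kac} as long as $L\ge R$ and $\log(L/R)=o(a^{1/6})$.

The value $\kappa>6$ is not optimal. On the ring, Franz \cite{franz} compares windows with exponent $1/2$ in place of $1/6$. Inserting his estimate in \eqref{eq:step} would give $\kappa>2$ in $D=1$.

\appendix

\section{The correlation functions}\label{app:corr}

We use the Brascamp--Lieb inequality \cite{bl} in the following form. If $\omega$ has density proportional to $e^{-\Psi}$ and $\nabla^2\Psi\succeq I$, then $\Var(e\cdot\omega)\le|e|^2$ for every vector $e$. For such a density, integration by parts also gives
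\begin{equation}\label{eq:score}
\E\,\partial_e\Psi=0,\qquad \E(\partial_e\Psi)^2=\E\,\partial_e^2\Psi .
\end{equation}
Identity \eqref{eq:score} does not require convexity. All our densities are smooth with Gaussian tails.

\subsection{Concavity}

Concavity of the free energy in the variances is due to Pei; see Lemma 6 of Ref.~\cite{franz}, and also Refs.~\cite{chi,almp}. We recall the proof, because we need both sides of the inequality.

Write $-\mathcal H/T=\sum_a\sqrt{t_a}\,g_aS_a$. The index $a$ runs over bonds and sites, $S_a$ is the corresponding product of spins, and the $g_a$ are standard Gaussians. Let $F=\E\log Z$ and $Y=\sum_ac_a\sqrt{t_a}\,g_aS_a$, with real $c_a$. Two integrations by parts give
\begin{equation}\label{eq:YY}
\E\bigl(\langle Y^2\rangle-\langle Y\rangle^2\bigr)=Q+4\sum_{a,a'}c_ac_{a'}t_at_{a'}\frac{\partial^2F}{\partial t_a\partial t_{a'}},
\end{equation}
where $Q=\sum_ac_a^2t_a(1-\E\langle S_a\rangle^2)$.

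The left side of \eqref{eq:YY} equals $\frac12\E\langle[Y(S)-Y(S')]^2\rangle$. Condition on $S$ and $S'$. The law of $g$ then has
\begin{equation}
\Psi=\tfrac12|g|^2+2\log Z+\text{linear terms},
\end{equation}
so $\nabla^2\Psi\succeq I$. The gauge transformation $g_a\to g_aS_aS'_a$ preserves this law and changes the sign of $Y(S)-Y(S')$. This difference thus has zero conditional mean, and its conditional variance is at most $\sum_ac_a^2t_a(S_a-S_a')^2$. Averaging over $S,S'$ shows that the left side of \eqref{eq:YY} lies in $[0,Q]$. Hence
\begin{equation}\label{eq:hess}
-\tfrac14Q\le\sum_{a,a'}c_ac_{a'}t_at_{a'}\frac{\partial^2F}{\partial t_a\partial t_{a'}}\le0 .
\end{equation}
Concavity extends to vanishing variances by continuity.

\subsection{Proof of Theorem 3}

Let $m_x=\langle S_x\rangle$ and $C_{xy}=\langle S_xS_y\rangle-m_xm_y$. Give each site its own field variance $\Delta_x$. Then $\partial F/\partial\Delta_x=\frac12(1-\E m_x^2)$. The second derivative of $m_x$ with respect to the reduced field at $y$ is $-2m_yC_{xy}$. It follows that
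\begin{equation}
\begin{split}
\frac{\partial^2F}{\partial\Delta_x\partial\Delta_y}&=-\tfrac12\E\bigl(C_{xy}^2-2m_xm_yC_{xy}\bigr)\\
&=-\tfrac12(2G_1-G_2)(x-y).
\end{split}
\end{equation}
Apply \eqref{eq:hess} with $c$ supported on the sites, so that $Q=\Delta(1-\bar q)|c|^2$. Choosing $c_x=\cos(\boldsymbol k\cdot x)$ gives \eqref{eq:ward}.

\subsection{The susceptibility}

We now show that $\chi/V-\sigma_L^2/3\to0$. This relation goes back to Guerra \cite{guerra96}, and was proved for the chain in Ref.~\cite{franz}. Label the replicas by integers and let
\begin{equation}
\begin{gathered}
\gamma_1=\Var q_{12}=\sigma_L^2,\qquad\gamma_2=\Cov(q_{12},q_{13}),\\
\gamma_3=\Cov(q_{12},q_{34}).
\end{gathered}
\end{equation}
Then $\chi/V=\gamma_1-2\gamma_2+\gamma_3$ and $\hat G_2(0)/V=\gamma_1-\gamma_3$. Theorem 3 gives $\gamma_1-4\gamma_2+3\gamma_3=O(1/V)$.

For a second relation, condition on one replica $S$. Let $e$ have components $S_x$ on the Gaussian variables of the fields, and zero on the bonds. Then
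\begin{equation}
\begin{split}
\partial_e\Psi&=e\cdot g+\sqrt\Delta\,(S\cdot m-V),\\
\E\,\partial_e^2\Psi&=V+\Delta V^2(\gamma_1-\gamma_2).
\end{split}
\end{equation}
By gauge invariance, the conditional laws of these quantities do not depend on $S$. We have $\Var(S\cdot m)=V^2\gamma_2$ and $\Var(e\cdot g)\le V$. Equation~\eqref{eq:score} and the triangle inequality now give $\gamma_1-2\gamma_2\to0$. Together the two relations imply $\chi/V-\gamma_1/3\to0$.

\section{Comparison of smooth kernels}\label{app:comp}

We prove \eqref{eq:comp}. The idea is to add a weak hierarchical field, of the type used by Guerra \cite{guerra03}. At each level of the hierarchy the overlap of a box concentrates, and then the shape of a smooth kernel no longer matters.

Log-concavity given a replica has been used for related concentration estimates in Refs.~\cite{al,bm,franz}. The covariance bound \eqref{eq:pin} is analogous to one of El Alaoui and Montanari \cite{eam}.

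\subsection{The auxiliary field}

Let $n=\ell^D$ and fix an integer $M\ge1$. Set
\begin{equation}
w=1/M,\quad\delta=w^2,\quad\eta=M^3/n .
\end{equation}
In this appendix $\eta$ is a variance. The levels are $j=0,\dots,j_*$, with $j_*=M^2-1$. Put $\zeta_j=j\delta$, so that $\zeta_{j_*+1}=1$. With independent standard Gaussian vectors $z^1,\dots,z^{j_*}\in\mathbb R^V$, define
\begin{align}
X_{j_*}&=\log\sum_S\exp\Bigl(-\frac{\mathcal H}T+\sqrt\eta\sum_jz^j\cdot S\Bigr),\\
X_{j-1}&=\zeta_j^{-1}\log\E_{z^j}e^{\zeta_jX_j},
\end{align}
and $\Phi=\E X_0/V$. Jensen's inequality in both directions gives
\begin{equation}\label{eq:cost}
f\le\Phi\le f+j_*\eta/2\le f+M^5/(2n).
\end{equation}

Introduce the following joint law. Draw the disorder $g$ as usual. Draw each $z^j$ in turn from the Gaussian law tilted by $e^{\zeta_j(X_j-X_{j-1})}$. Finally draw $S$ from the resulting Gibbs measure. From now on $\E$ refers to this law.

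Let $\mathcal F_j$ be generated by $g,z^1,\dots,z^j$. Let $m_j$ and $C_j$ be the mean and covariance of $S$ given $\mathcal F_j$. The $m_j$ form a martingale. By translation invariance, $p_j=\E\,m_j(x)^2$ does not depend on $x$.

The gradient of $X_j$ with respect to the reduced external field is $m_j$. Its Hessian $H_j$ obeys $H_{j_*}=C_{j_*}$, and
\begin{equation}\label{eq:rec}
\begin{split}
H_j&=\E[H_{j+1}|\mathcal F_j]+\zeta_{j+1}\Cov(m_{j+1}|\mathcal F_j),\\
C_j&=\E[C_{j+1}|\mathcal F_j]+\Cov(m_{j+1}|\mathcal F_j).
\end{split}
\end{equation}
Downward induction yields
\begin{equation}\label{eq:HC}
\zeta_{j+1}C_j\preceq H_j\preceq C_j .
\end{equation}

Let $\E_j$ be the expectation over two replicas that are independent given $\mathcal F_j$. Apply the first recursion in \eqref{eq:rec} to a bond variable and sum by parts. This generalises \eqref{eq:der} to
\begin{equation}
\partial_u\Phi=\tfrac14\sum_ru(r)\Bigl(1-\delta\sum_j\E_j[q_0q_r]\Bigr).
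\end{equation}

Let $\mathcal V_j=\E_j(q_B-p_j)^2$. For $A=\pi*W_\ell$,
\begin{equation}
\sum_rA(r)\,\E_j[q_0q_r]=\sum_y\pi(y)\,\E_j[q_Bq_{B+y}].
\end{equation}
By the Cauchy--Schwarz inequality, this differs from $p_j^2$ by at most $\mathcal V_j$. Along the segment from $t_0+bA$ to $t_0+bA'$, the derivative of $\Phi$ is therefore at most $\frac b2\delta\sum_j\mathcal V_j$ in absolute value.

We prove below that, for any translation-invariant variances,
\begin{equation}\label{eq:conc}
\delta\sum_j\mathcal V_j\le30\,w .
\end{equation}
With \eqref{eq:cost}, the left side of \eqref{eq:comp} is then at most $15b/M+M^5/(2n)$. If $bn\ge1$, the choice $M=\lceil(bn)^{1/6}\rceil$ proves \eqref{eq:comp}. If $bn<1$, it follows directly from \eqref{eq:der}.

\subsection{Thermal fluctuations}

Split the levels into $M$ consecutive groups of $M$ levels. Since $\mathcal V_j\le1$, the first and last groups contribute at most $2w$ to \eqref{eq:conc}. In the rest of the proof, sums run over the other groups.

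Let $\lambda_j$ be the largest eigenvalue of the restriction of $C_j$ to $B$, divided by $n$. Let
\begin{equation}
a_j=\frac1n\sum_{x\in B}S_x\,m_j(x).
\end{equation}
Given $\mathcal F_j$ and the first replica $S$, the overlap $q_B$ has mean $a_j$ and variance at most $\lambda_j$. Thus
\begin{equation}\label{eq:split}
\mathcal V_j\le\Var a_j+\E\lambda_j .
\end{equation}

Given $\mathcal F_j$, the law of $z^{j+1}$ has a potential with Hessian $I-\zeta_{j+1}\eta H_{j+1}$. By \eqref{eq:score}, the conditional mean of this Hessian is positive semidefinite. Combining this with \eqref{eq:HC} gives
\begin{equation}\label{eq:pin}
\E[C_{j+1}|\mathcal F_j]\preceq\frac{I}{\zeta_{j+1}^2\eta}.
\end{equation}
In the second line of \eqref{eq:rec}, bound the last term on $B$ by its trace. This gives
\begin{equation}
\E\lambda_j\le\frac1{\zeta_{j+1}^2\eta n}+p_{j+1}-p_j .
\end{equation}
We have $\zeta_j\ge w$ outside the first group. Summing,
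\begin{equation}\label{eq:Lam}
\Lambda:=\delta\sum_j\E\lambda_j\le\frac1{w\eta n}+\delta=2w^2 .
\end{equation}

\subsection{Fluctuations of the conditional mean}

Consider a group $\mathcal I=\{i,\dots,i+M-1\}$. Let $\bar a$ be the average of $a_j$ over $\mathcal I$, and let $\Lambda_{\mathcal I}$ be the contribution of $\mathcal I$ to $\Lambda$. For $j,j'\in\mathcal I$, the Cauchy--Schwarz inequality and the martingale property give $\E(a_j-a_{j'})^2\le|p_j-p_{j'}|$. Therefore
\begin{equation}\label{eq:group}
\Var a_j\le2\Var\bar a+2(p_{i+M}-p_i).
\end{equation}

Now condition on $S$. The law of $\omega=(g,z^1,\dots,z^{j_*})$ has the potential
\begin{equation}
\Psi=\frac{|\omega|^2}2+\frac{\mathcal H(S)}T-\sqrt\eta\sum_{j=1}^{j_*}z^j\cdot S+\delta\sum_{j=0}^{j_*}X_j .
\end{equation}
Each $X_j$ is convex in $\omega$ by H\"older's inequality, so $\nabla^2\Psi\succeq I$.

Let $e$ add $S_x/\sqrt\eta$ to $z^i_x$ and subtract it from $z^{i+M}_x$, for $x\in B$. Then $|e|^2=2n/\eta$. This displacement changes the field seen by $X_j$ only when $j\in\mathcal I$, and it leaves the linear terms of $\Psi$ unchanged. Using \eqref{eq:HC},
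\begin{equation}
\partial_e\Psi=e\cdot\omega+wn\,\bar a,\qquad
\E\,\partial_e^2\Psi\le|e|^2+n^2\Lambda_{\mathcal I}.
\end{equation}
By gauge invariance, the conditional laws of $\bar a$, $\lambda_j$ and $e\cdot\omega$ do not depend on $S$. Equation~\eqref{eq:score} and the Brascamp--Lieb inequality thus give
\begin{equation}
\Var\bar a\le\frac8{\eta nw^2}+\frac{2\Lambda_{\mathcal I}}{w^2}.
\end{equation}

Insert this in \eqref{eq:group} and sum over the groups, each of which has weight $w$:
\begin{equation}
\delta\sum_j\Var a_j\le\frac{16}{\eta nw^2}+\frac{4\Lambda}w+2w\le26\,w .
\end{equation}
Adding $\Lambda\le2w$ and the $2w$ from the two extreme groups proves \eqref{eq:conc}.

\section{The limits of large volume and large range}\label{app:limit}

We use a standard fact about concave functions. If they converge pointwise, their derivatives converge wherever the limit is differentiable, also along convergent sequences of points.

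\subsection{Proof of Theorem 1(b)}

By \eqref{eq:der}, $f$ is Lipschitz in $\Delta$ and in the $\ell^1$ norm of $t$, uniformly in $L$. Truncate $t$ to a finite range and cut the lattice into large independent boxes. Both operations change $f$ by an arbitrarily small amount, so $f$ converges as $L\to\infty$.

Fix $\ell$ and take $b$ as in \eqref{eq:step}, so that $t\ge bW_\ell$. The function
\begin{equation}
s\mapsto f\bigl(t-bW_\ell+sbW_\ell\bigr)
\end{equation}
is concave in $s>0$. It is also convex in $\sqrt s$, because $\log Z$ is convex in the couplings. Its limit as $L\to\infty$ inherits both properties and is therefore differentiable.

The derivative at $s=1$ is $b(1-U_\ell)/4$. Hence $U_\ell$ converges along every sequence $(T_i,h_i,L_i)\to(T,h,\infty)$, and its limit is continuous in $(T,h)$. The same argument with $\Delta$ in place of $s$ applies to $\bar q$.

Equation~\eqref{eq:lock} shows that $U_\ell-\bar q^{\,2}$ approximates $\sigma_L^2$ within $\mathcal E(\ell)$. This error tends to zero as $\ell\to\infty$, locally uniformly in $(T,h)$ and uniformly in $L$. Thus $\sigma^2$ exists and is continuous. The statement about $\chi$ was proved in Appendix~\ref{app:corr}.

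\subsection{Proof of Theorem 2}

Let $P(b,\Delta)$ be the limiting free energy of the SK model with bond variance $b/V$ and field variance $\Delta$. The Parisi formula \cite{talagrand} and its differentiability \cite{panchenko} give
\begin{equation}\label{eq:SK}
\begin{split}
\partial_bP&=\tfrac14\Bigl(1-\int q^2d\mu\Bigr),\\
\partial_\Delta P&=\tfrac12\Bigl(1-\int q\,d\mu\Bigr).
\end{split}
\end{equation}

For the kernel \eqref{eq:K} and large $R$,
\begin{equation}
\begin{aligned}
v_\ell&=\ell^{2D}(2R+1)^{-D}&&(2\ell\le R),\\
v_\ell&\ge4^{-D}\epsilon\,(\log2\ell)^\kappa&&(2\ell>R).
\end{aligned}
\end{equation}
Since $\kappa>6$, the series \eqref{eq:E} converges. Choose $\ell$ within a factor two of $R^{3/4}$. Then
\begin{equation}\label{eq:small}
\mathcal E(\ell)=O(R^{-D/12})+O\bigl((\log R)^{1-\kappa/6}\bigr)\to0 .
\end{equation}

Let $\pi$ be uniform on $|r|\le R$, and let $A=\pi*W_\ell$. We have $\sum_r|K(r)-A(r)|\to0$, because $\ell/R\to0$ and the mass of the tail vanishes. Apply \eqref{eq:comp} with $t_0=0$, $b=1/T^2$ and $A'=1/V$. It follows that $f\to P(b,\Delta)$ as $R\to\infty$, uniformly in $L\ge R$. This recovers the Kac limit of Franz and Toninelli \cite{ft}.

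Concavity in $(b,\Delta)$, together with \eqref{eq:der} and \eqref{eq:SK}, now gives
\begin{equation}\label{eq:moments}
\bar q\to\int q\,d\mu,\qquad
\sum_rA(r)\,\E\langle q_0q_r\rangle\to\int q^2d\mu .
\end{equation}

It remains to pass from this local quantity to $U_L$. Translation invariance gives $\E\langle q_Bq\rangle=U_L$. Hence, for every $y$,
\begin{equation}
\begin{split}
\bigl|\E\langle q_Bq_{B+y}\rangle-U_L\bigr|&=\bigl|\E\langle(q_B-q)(q_{B+y}-q)\rangle\bigr|\\
&\le U_\ell-U_L\le\mathcal E(\ell).
\end{split}
\end{equation}
Average over $y$ with weight $\pi$. By \eqref{eq:small} and \eqref{eq:moments}, $U_L\to\int q^2d\mu$, uniformly in $L\ge R$ and locally uniformly in $(T,h)$. This proves \eqref{eq:kac}. The last assertion of Theorem 2 follows from Chen's criterion \eqref{eq:AT}.

\section{The paramagnetic phase}\label{app:para}

Theorem 1(c) follows from the argument of Proposition 5 in Ref.~\cite{franz}, which does not depend on the geometry. We repeat it for completeness.

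Consider all systems of at most $n$ spins with arbitrary fixed fields, whose reduced bond variances satisfy $\sum_yt_{xy}\le\theta$. Let $\chi_n$ be the supremum of $\sum_y\E\,C_{xy}^2$ over these systems and over $x$.

Fixing $S_x=\pm1$ produces two systems of fewer spins, with fields shifted by $\pm J_{xy}/T$. Call their magnetisations $m^\pm$ and their covariances $C^\pm$. For $y\ne x$,
\begin{equation}
C_{xy}=C_{xx}\,\frac{m_y^+-m_y^-}2,\qquad 0\le C_{xx}\le1 .
\end{equation}
The difference $m_y^+-m_y^-$ is odd in the couplings attached to $x$, so it has zero mean. The Gaussian Poincar\'e inequality in those couplings gives
\begin{equation}
\E\,C_{xy}^2\le\sum_{x'\ne x}t_{xx'}\,\frac{\E(C^+_{x'y})^2+\E(C^-_{x'y})^2}2 .
\end{equation}
Summing over $y$ yields $\chi_n\le1+\theta\chi_{n-1}$, with $\chi_0=0$. Hence $\chi\le1/(1-\theta)$ for $\theta<1$.

\begin{thebibliography}{99}
\bibitem{moore} M. A. Moore and B. Drossel, Phys. Rev. Lett. \textbf{89}, 217202 (2002).
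\bibitem{at} J. R. L. de Almeida and D. J. Thouless, J. Phys. A \textbf{11}, 983 (1978).
\bibitem{fh} D. S. Fisher and D. A. Huse, Phys. Rev. B \textbf{38}, 386 (1988).
\bibitem{janus} R. A. Ba\~nos \emph{et al.}, Proc. Natl. Acad. Sci. USA \textbf{109}, 6452 (2012), arXiv:1202.5593.
\bibitem{aguilar} M. Aguilar-Janita \emph{et al.}, J. Stat. Mech. (2025) 113301, arXiv:2510.14446.
\bibitem{vedula} B. Vedula, M. A. Moore and A. Sharma, \emph{Evidence that the de Almeida--Thouless transition disappears below six dimensions} (2024).
\bibitem{franz} S. Franz, arXiv:2612.43423.
\bibitem{fprt} S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.
\bibitem{oo} M. Okuyama and M. Ohzeki, preprint (December 2026), as described in Ref.~\cite{franz}.
\bibitem{almp} P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.
\bibitem{chen} W.-K. Chen, arXiv:2103.04802.
\bibitem{br} A. J. Bray and S. A. Roberts, J. Phys. C \textbf{13}, 5405 (1980).
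\bibitem{fernandez} L. A. Fernandez \emph{et al.}, arXiv:2107.06636.
\bibitem{sak} J. Sak, Phys. Rev. B \textbf{8}, 281 (1973).
\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{chi} H.-B. Chen, F.-H. Ho and V. Issa, arXiv:2610.18744.
\bibitem{guerra96} F. Guerra, Int. J. Mod. Phys. B \textbf{10}, 1675 (1996).
\bibitem{guerra03} F. Guerra, Commun. Math. Phys. \textbf{233}, 1 (2003).
\bibitem{al} P. M. Aronow and P. Lopatto, arXiv:2609.09103.
\bibitem{bm} J. Boursier and J.-C. Mourrat, arXiv:2610.18350.
\bibitem{eam} A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory \textbf{68}, 7423 (2022).
\bibitem{talagrand} M. Talagrand, Ann. Math. \textbf{163}, 221 (2006).
\bibitem{panchenko} D. Panchenko, \emph{The Sherrington--Kirkpatrick Model} (Springer, New York, 2013), Chap.~3.
\bibitem{ft} S. Franz and F. L. Toninelli, Phys. Rev. Lett. \textbf{92}, 030602 (2004).
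\end{thebibliography}

\end{document}
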